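\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbf T}
\newcommand{\Sc}{\mathbf S}
\newcommand{\Ug}{\mathbf{i}\dot{\mathbf U}(\mathfrak{gl}_n)}
\newcommand{\Us}{\mathbf{i}\dot{\mathbf U}(\mathfrak{sl}_n)}
\newcommand{\txi}{\tilde\Xi}
\newcommand{\la}{\lambda}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qi}[1]{\llbracket #1\rrbracket}

\title[From positivity to stability of canonical bases]{From positivity to stability of canonical bases for quantum coideal algebras}
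\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that the modified quantum coideal algebra of $\mathfrak{sl}_n$ has a canonical basis which is positive for the multiplication, for the geometric bilinear form, and for the action on tensor space. The proof treats odd and even $n$ together. The transfer maps are shown to be positive by contracting tensor space with the quantum determinant. The canonical bases then stabilize because a non-increasing sequence of positive integers is eventually constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Beilinson, Lusztig and MacPherson \cite{BLM90} obtained modified quantum $\mathfrak{gl}_n$ from the Schur algebras attached to flag varieties of type $A$. These Schur algebras are linked by Lusztig's transfer maps \cite{L00}. By work of Schiffmann--Vasserot \cite{SV00} and McGerty \cite{M12}, their canonical bases stabilize along these maps to the canonical basis of modified quantum $\mathfrak{sl}_n$.

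For flag varieties of type $B$, Bao, Kujawa, Li and Wang \cite{BKLW} found that the corresponding algebra is the modified form $\Ug$ of the coideal algebra studied in \cite{BW13}. It maps onto the iSchur algebras $\Sc_d$, and it carries a \emph{stably canonical basis} $\{A\}$ indexed by centrally symmetric integer matrices. Li and Wang \cite{LW18} discovered that this basis has some negative structure constants.

\subsection{}

The main theorem of \cite{LW18} restores positivity by passing to $\mathfrak{sl}_n$, through a natural map $\wp:\Ug\to\Us$. For every $n\ge 2$ it asserts the following.
\begin{enumerate}
\item[(a)] The element $\wp(\{A+pI\})$ does not depend on the even integer $p\gg0$. The elements so obtained form a basis of $\Us$ and of its integral form, and they lift the canonical bases of $\Sc_d$ for large $d$ (Proposition~\ref{stable}, Theorem~\ref{basis}).
\item[(b)] The structure constants of this basis lie in $\N[v,v^{-1}]$ (Theorem~\ref{positive}).
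\item[(c)] So do the matrix coefficients, in canonical bases, of the transfer maps $\Sc_{d+n}\to\Sc_d$, of the maps $\Us\to\Sc_d$, and of the action on every tensor power $\V^{\otimes d}$ of the natural module (Theorems~\ref{transfer} and~\ref{positive}).
\item[(d)] The geometric forms on the $\Sc_d$ converge to a non-degenerate form on $\Us$, whose Gram matrix is the identity plus a matrix over $v^{-1}\N[[v^{-1}]]$. Bar invariance, integrality and almost orthonormality determine the basis up to sign (Proposition~\ref{limit}, Theorem~\ref{form}).
\end{enumerate}
See \cite[\S\S5.1--5.4]{LW18} for odd $n$ and \cite[Theorem 6.12, Remark 6.13]{LW18} for even $n$. We prove all of (a)--(d), at the places indicated. The counterexamples, the rank one formulas and the comparison with type $A$ in \cite{LW18} are separate results, and we do not revisit them.

The original proof of (a) follows McGerty. It first constructs the limit form, then builds the canonical bases from monomials by an orthogonalization procedure, and checks that each step stabilizes. For even $n$ it also needs a computation of the rank one transfer map and a new hybrid monomial basis. The proof of (c) uses a geometric comultiplication \cite{FL15} and Braden's hyperbolic localization theorem \cite{Br03}. The proof of (d) identifies the form with a second one, defined through sheaves.

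\subsection{}

None of these tools is needed here, because we prove positivity first and deduce stability from it.

Applying the quantum determinant to $n$ tensor factors gives a map $\V^{\otimes(d+n)}\to\V^{\otimes d}$ which carries the positive cone of the Kazhdan--Lusztig basis \emph{onto} the positive cone. An element of $\Sc_d$ is positive exactly when it preserves this cone. Hence the transfer map is positive.

Now count, with multiplicity, the canonical basis elements occurring in the image in $\Sc_d$ of a fixed monomial in the generators. For large $d$, positivity of the transfer map shows that this number cannot grow when $d$ is replaced by $d+n$. Once it is constant, no constituent of the monomial splits under transfer, and this is the required stability.

The results we quote are listed in Section~\ref{sec:prelim}. They are the basic structure theory of \cite{BKLW, BW13}, which is also the starting point of \cite{LW18}, and classical Kazhdan--Lusztig positivity for one Weyl group at a time.

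Several ingredients have earlier sources. The determinant, in the form of the sign character, underlies the definition of the transfer map in \cite{L00}. Lemma~\ref{based} is a special case of results of Bao \cite[\S\S2--3]{Bao18}, which rest on Lusztig's based modules \cite[Chapter 27]{L93}; we give a direct proof. Lemmas~\ref{monomial} and~\ref{poly} are variants of the monomial basis and of the polynomial dependence on $v^{-p}$ in \cite{BLM90, BKLW}, and the limit of the forms goes back to \cite{M12}. What we believe to be new is the cone argument for the transfer map and the counting argument for stability.

Among other approaches, \cite{BW18} constructs canonical bases for general quantum symmetric pairs of finite type, without positivity, and \cite{BSWW} categorifies the basis of \cite{LW18} for odd $n$. Shen \cite{Sh26} has recently proved positivity in type AI by means of categorification; his treatment of module actions also passes positivity to based subquotients.

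\subsection{}

Section~\ref{sec:prelim} fixes a notation common to both parities of $n$. Section~\ref{sec:transfer} deals with the transfer map. The basis is constructed in Section~\ref{sec:basis}, and its positivity properties are derived in Section~\ref{sec:positive}.

\section{Modified quantum coideal algebras and iSchur algebras}
\label{sec:prelim}

This section contains the definitions and the results we quote. Put $\A=\Z[v,v^{-1}]$, $\A^+=\N[v,v^{-1}]$ and $\qi{a}=(v^a-v^{-a})/(v-v^{-1})$. Fix $n\ge2$ and write $i'=n+1-i$. \emph{The letter $p$ always denotes an even integer.}

\subsection{The algebras $\Ug$ and $\Us$}

Let $\txi$ be the set of $n\times n$ integer matrices $A=(a_{ij})$ such that $a_{ij}=a_{i'j'}$, the off-diagonal entries are non-negative, and the central entry is odd if $n$ is odd. (For even $n$, the matrices in \cite{BKLW, LW18} have an extra middle row and column, which vanish apart from a central $1$. We delete them.) Write $\ro(A)$ and $\co(A)$ for the vectors of row and column sums, and set
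\[
{}_pA=A+pI,\qquad d(A)=\Big\lfloor \tfrac12\sum_{i,j} a_{ij}\Big\rfloor,\qquad E^\theta_{ij}=E_{ij}+E_{i'j'},
\]
where the $E_{ij}$ are matrix units. Thus $d({}_pA)=d(A)+pn/2$. Let $\Xi_d$ consist of the $A\in\txi$ with $d(A)=d$ and no negative entry. Let $\Lambda$ and $\Lambda_d$ be the sets of $\la\in\Z^n$ for which $\diag(\la)$ lies in $\txi$ and in $\Xi_d$, respectively.

For $i<j$ put $\sigma_{ij}(A)=\sum_{r\le i,\,s\ge j}a_{rs}$. Write $B\sqsubseteq A$ if $A$ and $B$ have the same row and column sums and $\sigma_{ij}(B)\le\sigma_{ij}(A)$ for all $i<j$. This partial order is invariant under $A\mapsto{}_pA$, and only finitely many matrices lie below a given one.

The $\Q(v)$-algebra $\Ug$ is generated by orthogonal idempotents $1_\la$ and elements $x_h1_\la$, for $\la\in\Lambda$ and $1\le h<n$. Here $x_h$ is the Chevalley generator attached to $E^\theta_{h,h+1}$. In the usual notation, $\{x_i,x_{n-i}\}=\{\mathbf e_i,\mathbf f_i\}$ for $i<n/2$, and $x_{n/2}=\mathbf t$ for even $n$. We use two facts from \cite[\S4 and Appendix A]{BKLW}.

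\smallskip
\noindent\textbf{(U1)} The algebra $\Ug$ has a standard basis $[A]=1_{\ro(A)}[A]1_{\co(A)}$, $A\in\txi$, such that $[\diag(\la)]=1_\la$ and
\begin{equation}\label{mult}
x_h[A]=\sum_{j=1}^n v^{\beta_j+\epsilon_j}\qi{a_{hj}+1}\,[A+E^\theta_{hj}-E^\theta_{h+1,j}]+\delta_{2h,n}\,v^{\beta_h}[A].
\end{equation}
Here $\beta_j=\sum_{l>j}(a_{hl}-a_{h+1,l})$, while $\epsilon_j=\delta_{2h+1,n}-\delta_{2h,n}$ for $j\le h$ and $\epsilon_j=0$ for $j>h$. Matrices with a negative off-diagonal entry are omitted. (This combines the formulas for single generators in \cite[(4.5)--(4.7), Lemma A.13]{BKLW}, using the central symmetry.)

\smallskip
\noindent\textbf{(U2)} There is a bar involution of $\Ug$ which inverts $v$ and fixes the generators. The stably canonical basis element $\{A\}$ is the unique bar-invariant element of $[A]+\sum_{B\sqsubset A}v^{-1}\Z[v^{-1}][B]$.

\smallskip
The coefficients of the defining relations of $\Ug$ depend only on differences of entries of $\la$. The algebra $\Us$ is given by the same presentation, with each $\la$ replaced by its class $\hat\la$ modulo $\Z(2,\dots,2)$. Replacing $\la$ by $\hat\la$ defines a linear map $\wp:\Ug\to\Us$ which commutes with the bar involutions. By construction $\Us$ is a direct sum of $n$ algebras, indexed by $\Z/n\Z$, and for every $d\in\Z$ the map $\wp$ restricts to an algebra isomorphism from the span of $\{[A]\mid d(A)=d\}$ onto the summand indexed by $d$. In particular, for each $\la\in\Lambda$ the elements $\wp[A]$ with $\co(A)=\la$ form a basis of $\Us1_{\hat\la}$.

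The integral form is ${}_\A\Us=\sum_{A\in\txi}\A\,\wp[A]$, the image of the integral form of $\Ug$. For odd $n$ it is the $\A$-algebra generated by the divided powers.

\subsection{Tensor space and the iSchur algebra}

Let $\V=\Q(v)^n$ and $\T_d=\V^{\otimes d}$ for $d\ge1$. The standard basis $e_f$ of $\T_d$ is indexed by words $f=f_1\cdots f_d$ in the letters $1,\dots,n$. We set $f_{d+1}=f_d'$. The Weyl group $W_d$ of type $B_d$ acts on words from the right: $s_k$ exchanges $f_k$ and $f_{k+1}$ for $k<d$, and $s_d$ replaces $f_d$ by $f_d'$. The generators $H_1,\dots,H_d$ of its Hecke algebra act by
\begin{equation}\label{hecke}
e_fH_k=\begin{cases}
e_{fs_k}&\text{if } f_k<f_{k+1},\\
v\,e_f&\text{if } f_k=f_{k+1},\\
e_{fs_k}+(v-v^{-1})e_f&\text{if } f_k>f_{k+1}.
\end{cases}
\end{equation}

The \emph{weight} of $f$ is the element $\la\in\Lambda_d$ given by
\[
\la_i=\#\{k\le d\mid f_k=i\}+\#\{k\le d\mid f_k=i'\}+\delta_{i,i'}.
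\]
The words of weight $\la$ form one $W_d$-orbit. It contains a unique word $f^\la$ with $f^\la_1\le\dots\le f^\la_{d+1}$. Write $e_\la=e_{f^\la}$, and let $W_\la$ be the stabilizer of $f^\la$. Let $\ell(f)$ be the least length of an element of $W_d$ taking $f^\la$ to $f$. Then $\ell(fs_k)=\ell(f)-1$ if $f_k>f_{k+1}$.

The bar involution of $\T_d$ is the unique antilinear map which fixes every $e_\la$ and satisfies $\overline{yH_k}=\overline yH_k^{-1}$. The iSchur algebra $\Sc_d$ is the algebra of endomorphisms of $\T_d$ commuting with all $H_k$. Its bar involution is conjugation by that of $\T_d$.

The first fact below is from \cite{KL79, KL80, De87}. For the other two, and for the agreement of this description of $\Sc_d$ with the geometric one of \cite{BKLW}, see \cite[\S\S3--4]{LuW}, which extends \cite{Du92}.

\smallskip
\noindent\textbf{(T1)} There is a unique bar-invariant element $C_f$ in $e_f+\sum_g v^{-1}\Z[v^{-1}]e_g$. The difference $C_f-e_f$ has coefficients in $v^{-1}\N[v^{-1}]$, and involves only words $g$ of the same weight as $f$ with $\ell(g)<\ell(f)$. If $f_k\ge f_{k+1}$, then $C_fH_k=vC_f$.

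\smallskip
The $C_f$ form the parabolic Kazhdan--Lusztig basis, which is the $\imath$- or $\jmath$-canonical basis of $\T_d$ in \cite{BW13}. For $A\in\Xi_d$ with $\co(A)=\la$, let $\mathcal O_A$ be the set of words $f$ with
\[
A=\sum_{k=1}^dE^\theta_{f_k,f^\la_k}+\sum_{i=i'}E_{ii}.
\]
For fixed $\la$, the sets $\mathcal O_A$ are the distinct $W_\la$-orbits of words. Each has a unique longest word $f^A$.

\smallskip
\noindent\textbf{(T2)} The algebra $\Sc_d$ has a standard basis $[A]_d$ and a canonical basis $\{A\}_d$, for $A\in\Xi_d$. Both elements kill $e_\mu$ for $\mu\ne\la=\co(A)$, and
\[
[A]_d\,e_\la=\sum_{f\in\mathcal O_A}v^{\ell(f)-\ell(f^A)}e_f,\qquad \{A\}_d\,e_\la=C_{f^A}.
\]
Moreover, $\{A\}_d$ is the unique bar-invariant element of $[A]_d+\sum_Bv^{-1}\Z[v^{-1}][B]_d$.

\smallskip
\noindent\textbf{(T3)} We have $\{A\}_d\,C_f\in\sum_g\A^+C_g$ for all $A$ and $f$ \cite[Theorem 4.5]{LuW}.

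\smallskip
Fact (T3) is the usual consequence of the decomposition theorem for convolution on flag varieties.

\subsection{The iSchur duality}

The quantum group $\mathbf U(\mathfrak{sl}_n)$ acts on $\V$ by $E_h\mapsto E_{h,h+1}$, $F_h\mapsto E_{h+1,h}$ and $K_he_i=v^{\delta_{i,h}-\delta_{i,h+1}}e_i$. It acts on $\T_d$ through the comultiplication
\[
E_h\mapsto E_h\otimes K_h+1\otimes E_h,\quad F_h\mapsto F_h\otimes1+K_h^{-1}\otimes F_h,\quad K_h\mapsto K_h\otimes K_h.
\]
Our last input is the duality of \cite{BW13} and \cite[\S4 and Appendix A]{BKLW}.

\smallskip
\noindent\textbf{(D)} There is an algebra homomorphism $\Phi_d:\Ug\to\Sc_d$, commuting with the bar involutions, which sends $[A]$ to $[A]_d$ if $A\in\Xi_d$ and to $0$ otherwise. Through it, $1_\la$ acts on $\T_d$ as the projection onto the span of the words of weight $\la$, and $x_h$ acts as an element of $\mathbf U(\mathfrak{sl}_n)$ which is independent of $d$.

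\smallskip
In our conventions this element is $F_{n-h}+v^{\delta_{2h,n+1}-\delta_{2h,n}}E_hK_{n-h}^{-1}+\delta_{2h,n}K_h^{-1}$; its exact form will not matter.

Define a surjective homomorphism $\phi_d:\Us\to\Sc_d$ by $\phi_d(\wp[A])=\Phi_d[A]$ for $d(A)=d$, and by zero on the other $n-1$ summands. From (U2), (D) and the uniqueness in (T2) we get
\begin{equation}\label{lift}
\phi_d(\wp\{A\})=\{A\}_d\qquad\text{for } A\in\Xi_d.
\end{equation}

\section{Positivity of the transfer map}
\label{sec:transfer}

In this section we realize the transfer map on tensor space, where its positivity can be read off from (T3).

\subsection{The quantum determinant}

Define a linear form $\Det$ on $\V^{\otimes n}$ by
\[
\Det(e_w)=\begin{cases}(-v^{-1})^{\operatorname{inv}(w)}&\text{if $w$ is a permutation of } \omega=12\cdots n,\\ 0&\text{otherwise,}\end{cases}
\]
where $\operatorname{inv}$ counts inversions. Consider the surjection
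\[
\pi=\Det\otimes1:\T_{d+n}\longrightarrow\T_d.
\]
It is immediate from \eqref{hecke} that
\begin{equation}\label{piH}
\pi(yH_k)=-v^{-1}\pi(y)\quad(1\le k<n),\qquad \pi(yH_{n+k})=\pi(y)H_k\quad(1\le k\le d).
\end{equation}

\begin{lem}\label{equivariant}
We have $\pi\circ\phi_{d+n}(u)=\phi_d(u)\circ\pi$ for all $u\in\Us$.
\end{lem}

\begin{proof}
Let $f$ be a word with $n$ letters. If $E_he_f$ or $F_he_f$ involves a permutation at all, then it equals $v^{-1}e_w+e_{\tilde w}$, where $w$ is a permutation in which $h$ precedes $h+1$, and $\tilde w$ is obtained by exchanging these two letters. Since $\operatorname{inv}(\tilde w)=\operatorname{inv}(w)+1$, we get $\Det\circ E_h=\Det\circ F_h=0$. Also $\Det\circ K_h=\Det$. Thus $\pi$ is $\mathbf U(\mathfrak{sl}_n)$-linear, and it commutes with each $x_h$ by (D).

Deleting a permutation of $\omega$ from a word lowers its weight by $(2,\dots,2)$. Hence $\pi$ also commutes with each $1_{\hat\la}$.
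\end{proof}

\begin{lem}\label{based}
We have $\pi(C_{\omega g})=C_g$ for every word $g$ with $d$ letters, and $\pi(C_f)=0$ if $f$ does not begin with $\omega$.
\end{lem}

\begin{proof}
If $f$ does not begin with $\omega$, then $f_k\ge f_{k+1}$ for some $k<n$. By (T1) and \eqref{piH},
\[
v\,\pi(C_f)=\pi(C_fH_k)=-v^{-1}\pi(C_f),
\]
so $\pi(C_f)=0$. There are $n^{d+n}-n^d=\dim\ker\pi$ such words. Therefore $\ker\pi$ is spanned by bar-invariant vectors, and $\psi(\pi(y))=\pi(\overline y)$ defines an antilinear map $\psi$ of $\T_d$. It satisfies $\psi(yH_k)=\psi(y)H_k^{-1}$ by \eqref{piH}.

We check that $\psi$ fixes each $e_\la$. Suppose that $wg$ has the same weight as $\omega f^\la$, with $w$ a permutation. Then $g$ has weight $\la$. We can sort $w$ into $\omega$, and $g$ into $f^\la$, by simple reflections each of which lowers the length. Hence $\ell(wg)\ge\ell(\omega f^\la)$. By (T1) it follows that $\pi(C_{\omega f^\la})=\pi(e_{\omega f^\la})=e_\la$, and so $\psi(e_\la)=e_\la$.

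Thus $\psi$ is the bar involution of $\T_d$. For any $g$, the vector $\pi(C_{\omega g})$ is therefore bar invariant. It differs from $e_g$ by a vector with coefficients in $v^{-1}\Z[v^{-1}]$, so it equals $C_g$.
\end{proof}

\subsection{Positive cones}

Since $\phi_{d+n}$ and $\pi$ are surjective, Lemma~\ref{equivariant} gives a unique homomorphism $\phi_{d+n,d}:\Sc_{d+n}\to\Sc_d$ such that
\begin{equation}\label{deftransfer}
\phi_{d+n,d}\circ\phi_{d+n}=\phi_d,\qquad \phi_{d+n,d}(\xi)\circ\pi=\pi\circ\xi\quad(\xi\in\Sc_{d+n}).
\end{equation}
The first identity says that it matches the generators, so it is the transfer map of \cite{LW18, FL15}. Put
\[
\T_d^+=\sum_f\A^+C_f,\qquad \Sc_d^+=\sum_{A\in\Xi_d}\A^+\{A\}_d.
\]

\begin{thm}\label{transfer}
We have $\Sc_d^+=\{\xi\in\Sc_d\mid\xi\,\T_d^+\subseteq\T_d^+\}$ and $\phi_{d+n,d}(\Sc_{d+n}^+)\subseteq\Sc_d^+$.
\end{thm}

\begin{proof}
Elements of $\Sc_d^+$ preserve $\T_d^+$ by (T3). Conversely, $e_\la=C_{f^\la}$ lies in $\T_d^+$, and by (T2) the coefficient of $\{A\}_d$ in $\xi$ is the coefficient of $C_{f^A}$ in $\xi e_{\co(A)}$. This proves the first assertion.

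Lemma~\ref{based} gives $\pi(\T_{d+n}^+)=\T_d^+$. For $\xi\in\Sc_{d+n}^+$ we obtain
\[
\phi_{d+n,d}(\xi)\,\T_d^+=\pi(\xi\,\T_{d+n}^+)\subseteq\pi(\T_{d+n}^+)=\T_d^+.\qedhere
\]
\end{proof}

Let $P_d=\phi_d^{-1}(\Sc_d^+)$ and $P=\bigcap_{d\ge1}P_d$. By Theorem~\ref{transfer} and \eqref{deftransfer}, these subsets of $\Us$ are closed under products and $\A^+$-linear combinations, and
\begin{equation}\label{nested}
P_{d+n}\subseteq P_d.
\end{equation}
In particular, an element which lies in $P_d$ for all large $d$ lies in $P$.

\begin{cor}\label{generators}
Every product of the generators $1_{\hat\la}$ and $x_h1_{\hat\la}$ lies in $P$.
\end{cor}

\begin{proof}
Let $\la\in\Lambda_d$ have all entries at least $2$. By \eqref{mult},
\[
x_h1_\la=[X]+\delta_{2h,n}v^{-\la_{h+1}}1_\la,\qquad X=\diag(\la)+E^\theta_{h,h+1}-E^\theta_{h+1,h+1}\in\Xi_d.
\]
This element is bar invariant, so $\phi_d(x_h1_{\hat\la})=\{X\}_d$ by (T2). Likewise $\phi_d(1_{\hat\la})=\{\diag(\la)\}_d$. Thus, for all large $d$, the image of a given generator is a canonical basis element or zero.
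\end{proof}

\section{Canonical basis for $\Us$}
\label{sec:basis}

In this section we show that $\wp\{{}_pA\}$ is eventually constant, and that the limits form an integral basis.

\subsection{Monomials}

We need triangularity only over $\Q(v)$. Ordinary powers of the generators therefore suffice, and the generator $\mathbf t$ requires no special treatment. For $A\in\txi$ put $\alpha_{ij}=a_{1j}+\dots+a_{ij}$ and
\[
m_A=Y_nY_{n-1}\cdots Y_2\,1_{\co(A)},\qquad Y_j=x_1^{\alpha_{1j}}x_2^{\alpha_{2j}}\cdots x_{j-1}^{\alpha_{j-1,j}}.
\]
The exponents involve no diagonal entry, so $\wp(m_{{}_pA})=\wp(m_A)$ for all $p$.

\begin{lem}\label{monomial}
We have $m_A\in c\,[A]+\sum_{B\sqsubset A}\A\,[B]$ for some nonzero $c\in\A$.
\end{lem}

\begin{proof}
Expand $m_A$ by \eqref{mult}, one letter at a time from the right. All resulting matrices have the same row and column sums. Call the $j$-th term of \eqref{mult}, for $j>h$, a \emph{raise in column $j$}. Above the diagonal, it moves one unit of column $j$ from row $h+1$ to row $h$, or creates that unit if $j=h+1$. It adds $1$ to $\sigma_{hk}$ for $h<k\le j$ and changes no other $\sigma_{ik}$. Its coefficient is a nonzero element of $\A^+$.

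Above the diagonal, each of the other terms moves a unit down its column, removes a unit, or does nothing. Such terms increase no $\sigma_{ik}$.

The first raise in column $j$ must be made by $x_{j-1}$, which does not occur in $Y_2,\dots,Y_{j-1}$. Hence $\sigma_{ik}$ can be increased only by the letters $x_i$ in $Y_k,\dots,Y_n$. There are $\sum_{j\ge k}\alpha_{ij}=\sigma_{ik}(A)$ of these. So every resulting matrix $B$ satisfies $\sigma_{ik}(B)\le\sigma_{ik}(A)$ for all $i<k$.

Taking $k=i+1$, we see that $B=A$ is possible only if every letter makes a raise. Hence the contributions to $[A]$ cannot cancel. There is at least one: for each $j$, let all letters of $Y_j$ raise in column $j$.
\end{proof}

\subsection{Stabilization}

\begin{prop}\label{stable}
For each $A\in\txi$, the element $\wp\{{}_pA\}$ is independent of $p\gg0$.
\end{prop}

\begin{proof}
Write $b_B^p=\wp\{{}_pB\}$ and $d_p=d({}_pA)$, so that $d_{p+2}=d_p+n$. Let $M$ be the $\Q(v)$-span of the $\wp(m_B)$ with $B\sqsubseteq A$, and let $M'$ be the span of those with $B\sqsubset A$. These spaces do not depend on $p$. Apply Lemma~\ref{monomial} and (U2) to the matrices ${}_pB$. They show that, for every $p$, the $b_B^p$ with $B\sqsubseteq A$ form a basis of $M$, and those with $B\sqsubset A$ form a basis of $M'$.

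Take $p$ so large that $d_p\ge1$ and ${}_pB\in\Xi_{d_p}$ for all $B\sqsubseteq A$. Then \eqref{lift} gives
\[
M\cap P_{d_p}=\sum_{B\sqsubseteq A}\A^+\,b_B^p.
\]
For $u=\sum_Bu_Bb_B^p$ in this cone, let $N_p(u)=\sum_Bu_B(1)$ be the sum of its coefficients at $v=1$. This is a positive integer unless $u=0$.

The monomial $m=\wp(m_A)$ lies in all these cones, by Corollary~\ref{generators}. Write $m=\sum_Bc_Bb_B^{p+2}$ with $c_B\in\A^+$. We have $c_A\ne0$, because $m\notin M'$. By \eqref{nested}, each $b_B^{p+2}$ lies in $M\cap P_{d_p}$. Therefore
\[
N_p(m)=\sum_Bc_B(1)\,N_p(b_B^{p+2})\ \ge\ \sum_Bc_B(1)=N_{p+2}(m).
\]
A non-increasing sequence of positive integers is eventually constant, so equality holds for $p\gg0$. Since $c_A(1)>0$, equality forces $N_p(b_A^{p+2})=1$. This means that $b_A^{p+2}=v^kb_B^p$ for some $k$ and $B$. Here $B=A$ because $b_A^{p+2}\notin M'$, and $k=0$ by bar invariance.
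\end{proof}

Let $\widehat\Xi$ be the set of classes $\widehat A=\{{}_pA\mid p\in2\Z\}$. We define
\[
b_{\widehat A}=\wp\{{}_pA\}\qquad(p\gg0).
\]
This element is bar invariant, and \eqref{lift} gives
\begin{equation}\label{image}
\phi_d(b_{\widehat A})=\{{}_pA\}_d\qquad\text{for } d=d({}_pA),\ p\gg0.
\end{equation}

\subsection{The integral form}

\begin{lem}\label{poly}
Let $\la\in\Lambda$ and $u\in\Us1_{\hat\la}$. There are polynomials $G_{u,B}\in\Q(v)[z]$, indexed by the $B\in\txi$ with $\co(B)=\la$ and almost all zero, such that
\[
u=\sum_BG_{u,B}(v^{-p})\,\wp[{}_pB]\qquad\text{for all } p\in2\Z.
\]
\end{lem}

\begin{proof}
Replace $A$ by ${}_pA$ in \eqref{mult}. The coefficients with $j\ne h$ do not change. The last coefficient is multiplied by $v^{-p}$, and the one with $j=h$ becomes
\[
v^{\beta_h+\epsilon_h-p}\,\qi{a_{hh}+p+1}=v^{\beta_h+\epsilon_h}\,\frac{v^{a_{hh}+1}-v^{-a_{hh}-1}v^{-2p}}{v-v^{-1}}.
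\]
All of these are polynomials in $v^{-p}$. So the elements $u$ with an expansion of the required kind form a subspace stable under left multiplication by every $x_h$. It contains $1_{\hat\la}$, and hence it is all of $\Us1_{\hat\la}$.
\end{proof}

\begin{thm}\label{basis}
The elements $b_{\widehat A}$, $\widehat A\in\widehat\Xi$, form a $\Q(v)$-basis of $\Us$ and an $\A$-basis of ${}_\A\Us$.
\end{thm}

\begin{proof}
Fix any $A\in\txi$. Apply Lemma~\ref{poly} to $u=b_{\widehat A}$ and $\la=\co(A)$, and write $G_B=G_{u,B}$. For $p\gg0$, the value $G_B(v^{-p})$ is the coefficient of $[{}_pB]$ in $\{{}_pA\}$. Hence $G_A=1$, $G_B=0$ unless $B\sqsubseteq A$, and $G_B(v^{-p})\in\A$ for $p\gg0$.

Let $(\tau G)(z)=G(v^2z)$. A polynomial $G$ of degree at most $r$ is killed by $\prod_{k=0}^r(\tau-v^{2k})$. So $G(v^{-p})$ is an $\A$-linear combination of $G(v^{-p-2}),\dots,G(v^{-p-2r-2})$. By descending induction, $G_B(v^{-p})\in\A$ for all $p$. Taking $p=0$ gives
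\[
b_{\widehat A}\in\wp[A]+\sum_{B\sqsubset A}\A\,\wp[B].
\]
Thus, for each $\la\in\Lambda$, the $b_{\widehat A}$ with $\co(A)=\la$ are related to the basis $\{\wp[A]\mid\co(A)=\la\}$ of $\Us1_{\hat\la}$ by a unitriangular matrix over $\A$. Both assertions follow.
\end{proof}

\section{Positivity of the canonical basis}
\label{sec:positive}

In this section we identify the cone spanned by the canonical basis, and then turn to the bilinear form.

\subsection{Structure constants and the action on tensor space}

\begin{thm}\label{positive}
We have $P=\sum_{\widehat A\in\widehat\Xi}\A^+\,b_{\widehat A}$. Consequently, for all $\widehat A,\widehat B\in\widehat\Xi$, all $d\ge1$ and all words $f$ with $d$ letters,
\[
b_{\widehat A}\,b_{\widehat B}\in\sum_{\widehat D}\A^+\,b_{\widehat D},\qquad
\phi_d(b_{\widehat A})\in\sum_{D}\A^+\{D\}_d,\qquad
b_{\widehat A}\,C_f\in\sum_g\A^+C_g.
\]
\end{thm}

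\begin{proof}
Let $u=\sum u_{\widehat A}\,b_{\widehat A}$ be a finite sum, and let $d$ be large. By \eqref{image}, the map $\phi_d$ sends the $b_{\widehat A}$ in this sum with $d(A)\equiv d\pmod n$ to distinct canonical basis elements, and it kills the others. So $u$ lies in $P_d$ for all large $d$ if and only if every $u_{\widehat A}$ lies in $\A^+$. By \eqref{nested}, this proves the first assertion.

The consequences hold because $P$ is closed under products, is contained in $P_d$, and preserves $\T_d^+$.
\end{proof}

\subsection{The bilinear form}

We recall the form $\langle\cdot,\cdot\rangle_d$ on $\Sc_d$ from \cite[\S3.7]{BKLW}. The standard basis is orthogonal. At $v^2=q$, the square norm $\nu(A)$ of $[A]_d$ equals $q^{-\dim Z}\,\#Z(\mathbb F_q)$, where $Z$ is the variety of isotropic flags in relative position $A$ to a fixed flag of type $\co(A)$. This variety is the disjoint union of Schubert cells of dimensions $\ell(f)$, for $f\in\mathcal O_A$. Hence
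\[
\nu(A)=\sum_{f\in\mathcal O_A}v^{2\ell(f)-2\ell(f^A)}.
\]
Let $(\cdot,\cdot)$ be the bilinear form on $\T_d$ for which the $e_f$ are orthonormal. Comparing with (T2), we see that
\begin{equation}\label{formT}
\langle\xi,\eta\rangle_d=\sum_{\la\in\Lambda_d}(\xi e_\la,\eta e_\la)\qquad(\xi,\eta\in\Sc_d).
\end{equation}

\begin{prop}\label{limit}
For $u,u'\in\Us$, the limit
\[
\langle u,u'\rangle=\lim_{k\to\infty}\ \sum_{d=kn}^{kn+n-1}\langle\phi_d(u),\phi_d(u')\rangle_d
\]
exists in the $v^{-1}$-adic topology of $\Q((v^{-1}))$, and it lies in $\Q(v)$.
\end{prop}

\begin{proof}
By \eqref{formT} we may assume that $u,u'\in\Us1_{\hat\la}$ for a single $\la$. Then only the terms with $d=d(\diag(\la))+pn/2$ contribute, one for each $k$. By Lemma~\ref{poly}, for large $p$ this term is the finite sum
\[
\sum_AG_{u,A}(v^{-p})\,G_{u',A}(v^{-p})\,\nu({}_pA).
\]
The polynomials tend to their constant terms. It remains to find the limit of $\nu({}_pA)$.

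Put $t=v^{-2}$ and $(a)_t=\prod_{k=1}^a(1-t^k)$. Let $A\in\Xi_d$ and $\mu=\co(A)$. The stabilizer in $W_\mu$ of the shortest word of $\mathcal O_A$ is a standard parabolic subgroup, and $\nu(A)$ is the quotient of the Poincar\'e polynomials of these two groups, evaluated at $t$. The symmetric group on $a$ letters has Poincar\'e polynomial $(a)_t/(1-t)^a$, and $W_a$ has $(a)_{t^2}/(1-t)^a$. This gives
\[
\nu(A)=\prod_{j<j'}\frac{(\mu_j)_t}{\prod_i(a_{ij})_t}\ \cdot\ \frac{\big(\frac{\mu_c-1}2\big)_{t^2}}{\big(\frac{a_{cc}-1}2\big)_{t^2}\prod_{i<c}(a_{ic})_t},
\]
where the last fraction is present only for odd $n=2c-1$.

Now replace $A$ by ${}_pA$ and let $p\to\infty$. The quotient of each numerator by the factor of the corresponding diagonal entry tends to $1$. One factor remains for each off-diagonal pair $\{(i,j),(i',j')\}$. Therefore
\[
\langle u,u'\rangle=\sum_AG_{u,A}(0)\,G_{u',A}(0)\prod_{i<j}\frac1{(a_{ij})_t}\ \in\ \Q(v).\qedhere
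\]
\end{proof}

\begin{thm}\label{form}
For all $\widehat A,\widehat B\in\widehat\Xi$ we have
\[
\langle b_{\widehat A},b_{\widehat B}\rangle\in\delta_{\widehat A,\widehat B}+v^{-1}\N[[v^{-1}]].
\]
The form is non-degenerate. The elements $\pm b_{\widehat A}$ are exactly the bar-invariant $u\in{}_\A\Us$ with $\langle u,u\rangle\in1+v^{-1}\Z[[v^{-1}]]$.
\end{thm}

\begin{proof}
For $A,B\in\Xi_d$, formula \eqref{formT} together with (T2) and (T1) gives
\[
\langle\{A\}_d,\{B\}_d\rangle_d=\delta_{\co(A),\co(B)}\,(C_{f^A},C_{f^B})\in\delta_{A,B}+v^{-1}\N[v^{-1}].
\]
The first assertion follows by \eqref{image} and passage to the limit.

The rest is the argument of \cite[14.2.3]{L93}. Let $u=\sum u_{\widehat A}\,b_{\widehat A}\ne0$. Expand the $u_{\widehat A}$ in $\Q((v^{-1}))$, let $v^k$ be the highest power occurring in any of them, and let $\gamma_{\widehat A}$ be its coefficient in $u_{\widehat A}$. Then $\langle u,u\rangle$ has leading term $\big(\sum\gamma_{\widehat A}^2\big)v^{2k}\ne0$, which proves non-degeneracy.

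If $u$ is integral and $\langle u,u\rangle\in1+v^{-1}\Z[[v^{-1}]]$, then $k=0$ and the $\gamma_{\widehat A}$ are integers whose squares sum to $1$. If $u$ is also bar invariant, then $u_{\widehat A}=\gamma_{\widehat A}$ for all $\widehat A$. Hence $u=\pm b_{\widehat A}$ for some $\widehat A$.
\end{proof}

\end{document}
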